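\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf RS resonance in di-final state production at the LHC to NLO+NLL electroweak accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the ${\cal O}(\alpha)$ electroweak corrections to the RS graviton resonance in the $\ell^+\ell^-$, $\gamma\gamma$, $ZZ$ and $W^+W^-$ channels, for masses well above the weak scale, and resum the Sudakov logarithms to NLL accuracy. The corrections reduce to closed-form weights, one for each helicity class, which multiply the existing NLO+PS or NNLO QCD predictions. Between $1.65$ and $5$ TeV the corrections to the decay lower the di-photon signal by $20$--$26\%$ and the $ZZ$ signal by $18$--$34\%$. The $W^+W^-$ and di-lepton signals are lowered by $17$--$35\%$ and $3$--$7\%$, before cut-dependent photon radiation. In the boson channels these shifts are several times the remaining QCD scale uncertainty.
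\end{abstract}

\section{Introduction}

Searches for narrow resonances at the Large Hadron Collider (LHC) now probe masses of several TeV. Their standard spin-2 benchmark comes from the Randall--Sundrum (RS) model \cite{RS}, which generates the hierarchy between the Planck and weak scales from one warped extra dimension. With the Standard Model (SM) on the TeV brane, the Kaluza--Klein gravitons interact through \cite{DHR}
\begin{equation}
{\cal L}_{int}=-\frac1\Lambda\,T^{\mu\nu}\sum_{n\ge1}h^{(n)}_{\mu\nu},\qquad \Lambda=\frac{M}{x_1\overline{c_0}} .
\end{equation}
Here $T^{\mu\nu}$ is the SM energy momentum tensor, $M$ is the mass of the first excitation $G$, $x_1\simeq3.83$, and $\overline{c_0}$ is the curvature in reduced Planck units. Limits on $(M,\overline{c_0})$, such as those of \cite{GMS}, depend directly on the predicted rate of $pp\to G\to F$, where $F$ is a di-final state.

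The QCD corrections to this rate are well known. Das, Mathews, Ravindran and Seth \cite{DMRS} matched the next-to-leading order (NLO) results to a parton shower (PS) for $F=\ell^+\ell^-,\gamma\gamma,ZZ,W^+W^-$, and this accuracy was later automated for general spin-2 couplings \cite{DDHMS}. The di-lepton mass distribution is available at NNLO \cite{NNLO} and NNLO+NNLL \cite{DKS}. For a generic 1 TeV spin-2 resonance, the renormalisation and factorisation scale uncertainties at the latter order are $0.5\%$ and $2.6\%$ \cite{DKS2}. All these predictions are of lowest order in the electroweak (EW) couplings, although EW corrections grow as $\alpha\ln^2(M^2/M_W^2)$ \cite{DP}.

Several one-loop EW graviton vertices have been computed, mostly for other purposes. They include those with neutral gauge bosons \cite{CDS,Sk}, fermions \cite{CDGT}, photons \cite{BG,BILS}, and $Z$ or Higgs bosons \cite{Bei}. The Sudakov suppression of the photon form factor was pointed out in \cite{BILS}. We know of no EW corrected prediction for the four resonance signals of \cite{DMRS}.

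In this paper we obtain these predictions at NLO, with the Sudakov logarithms summed to next-to-leading logarithmic (NLL) accuracy. The resummation formalism and the universal weak-scale functions are those of Chiu, Fuhrer, Kelley and Manohar \cite{CFKM1,CFKM2}. We complete the spin-2 hard coefficients by computing the one for the Higgs doublet. We also compute and bound the weak interference between production and decay, and combine these pieces with photon radiation and the total width. The calculation is analytic. No events have been generated, and the numbers quoted are hand evaluations of the formulae.

Section 2 states and derives the corrected cross section. Section 3 gives the size of the corrections, and section 4 concludes.

\section{NLO EW with Sudakov resummation}

We consider the resonant part of the cross section in a window $|M^F-M|<\Delta$ of the pair mass. We take $\Gamma\ll\Delta\ll M$, where $\Gamma$ is the width of $G$, and cuts that are symmetric between the two decay products. The $W$ and $Z$ bosons are on shell, as in \cite{DMRS}, and events with a further heavy boson are counted as a separate process. The result to be derived is
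\begin{equation}
d\sigma_F=K_F\,P_F\Big[d\sigma_F^{\rm QCD}+\sum_q(K_q-1)\,d\sigma^{\rm LO}_{q\bar q\to F}+d\sigma_F^{\rm QED}\Big].
\label{main}
\end{equation}
Here $d\sigma^{\rm QCD}_F$ is the QCD prediction at any order, and $d\sigma_F^{\rm QED}$ is the initial state QED correction. The factor $P_F$ describes final state photon radiation and equals one for $\gamma\gamma$ and $ZZ$. The weights $K$, given in Eq.~(\ref{K}), depend on $M$ and on the helicity class, but not on angles.

Eq.~(\ref{main}) is complete at ${\cal O}(\alpha)$, up to terms suppressed by $m_t^2/M^2$, $\Gamma/\Delta$ or $\Delta/M$ and the small term bounded in Eq.~(\ref{bound}). It also sums the weak logarithms $\alpha^n\ell^{2n}$ and $\alpha^n\ell^{2n-1}$, where $\ell=\ln(M^2/M_Z^2)$. Mixed ${\cal O}(\alpha\alpha_s)$ corrections within the production or within the decay are not included. We neglect $b\bar b$ annihilation in the sum over $q$.

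Near the pole the corrections are of four kinds: ({\it i}) virtual corrections to the production and decay vertices, ({\it ii}) real photon emission, ({\it iii}) soft exchange between production and decay, and ({\it iv}) corrections to $\Gamma$. We take them in this order. We use the $\overline{\rm MS}$ couplings $a_i=g_i^2/16\pi^2$, with $i=1,2,3$ for $U(1)_Y$, $SU(2)$, $SU(3)$, together with $a=\alpha/4\pi$ and $a_t=y_t^2/16\pi^2$.

\medskip
For $M\gg M_W$ each vertex factorises into a hard coefficient, computed in the unbroken massless theory, and a universal matching factor at the weak scale \cite{CFKM1}. Since $G$ is a gauge singlet, there is one hard coefficient $H_X$ for each multiplet $X$. Longitudinal bosons belong to the Higgs doublet $\phi$. Helicity amplitudes that vanish at tree level do not enter the rate at ${\cal O}(\alpha)$. With $L=\ln[(-s-i0)/\mu^2]$, $\zeta_2=\pi^2/6$, and $C_i$ the Casimir of $X$ ($C_1=Y^2$), the hard coefficients are
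\begin{equation}
H_X=1+\sum_{i=1,2}a_i\big[C_i(\zeta_2-L^2)+\gamma_iL+k_i\big]+\gamma^Y(3-L),
\label{hard}
\end{equation}
where
\begin{equation}
\begin{array}{l|ccc}
X&\gamma_i&k_i&\gamma^Y\\ \hline
\mbox{light fermion}&3C_i&-10\,C_i&0\\[2pt]
\mbox{gauge boson of group }i&\ b_i\ &-\frac{203}{18}C_i+\frac{35}{18}T_f+\frac{19}{18}T_s&0\\[2pt]
\mbox{Higgs doublet}&4C_i&-12\,C_i&3a_t
\end{array}
\label{coef}
\end{equation}
In the second row only the group $i$ contributes. The Dynkin indices $T_f$ and $T_s$ are summed over Weyl fermions and complex scalars, and $b_i=\frac{11}3C_i-\frac23T_f-\frac13T_s$. The values $(C_i,T_f,T_s)=(2,6,\frac12)$ and $(0,10,\frac12)$ give
\begin{equation}
W:\ b_2=\tfrac{19}6,\quad k_2=-\tfrac{373}{36};\qquad\quad B:\ b_1=-\tfrac{41}6,\quad k_1=\tfrac{719}{36}.
\end{equation}

The first two rows of Eq.~(\ref{coef}) follow from published results. Without the $T_s$ terms they are the one-loop quark and gluon spin-2 form factors \cite{FF}, with $C_F,C_A\to C_i$ and $n_f\to T_f$. A Weyl loop gives half of a Dirac loop, because the opposite-helicity amplitude has a single tensor structure, which is parity even. The $T_s$ terms are the scalar loop $a(\frac{19}{18}-\frac13L)$ of Table 3 of \cite{BILS}.

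We derive the third row from the $s$-channel cut in $4-2\epsilon$ dimensions \cite{vN}. The massless one-loop form factor is proportional to $(-s)^{-\epsilon}$, so the cut determines it completely. Relative to the Born vertex it equals
\begin{equation}
\frac{e^{\epsilon\gamma_E}\,\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{16\pi^2\,\Gamma(1-2\epsilon)}\;
\frac{e^{-\epsilon L}}{\epsilon(1-2\epsilon)}\sum_YR_Y,\qquad
R_Y=\frac{\langle V_Y\,{\cal M}(Y\to\phi\bar\phi)\rangle}{V_{\phi\bar\phi}} .
\label{cut}
\end{equation}
Here $V_Y$ is the tree vertex for $G$ to produce the pair $Y$, and ${\cal M}$ is a tree amplitude. The brackets denote the spin sum and angular average, with a factor $\frac12$ for identical particles.

In the rest frame of $G$, let $h_{ij}$ be its traceless polarisation tensor, and write $h_{uv}=h_{ij}u_iv_j$. For a pair moving along $\pm m$ the vertices, with $1/\Lambda$ removed, are
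\begin{equation}
V_{\phi\bar\phi}=\frac s2h_{mm},\qquad V_{\psi\bar\psi}=\frac{\sqrt s}2h_{mJ},\qquad V_{VV}=\frac s2\big(h_{mm}\,e_1\!\cdot e_2+2h_{e_1e_2}\big).
\end{equation}
The $e_i$ are polarisation vectors, and $J$ is the Weyl current, for which the symmetric part of $J_iJ_j^*$ is $s(\delta_{ij}-m_im_j)$.

Let the external scalars move along $\pm n$, so that the denominator of $R_Y$ is $sh_{nn}/2$. Put $z=m\cdot n=1-2x$ and $\bar x=1-x$. For a unit vector $u$, the average over the azimuth about $n$ replaces $h_{un}$ by $(u\cdot n)h_{nn}$ and $h_{uu}$ by $P(u\cdot n)h_{nn}$, where
\begin{equation}
P(z)=\frac{(3-2\epsilon)z^2-1}{2-2\epsilon}=1-\frac{x\bar x}{\langle x\bar x\rangle}.
\end{equation}
The polar average has weight $(x\bar x)^{-\epsilon}$, so that
\begin{equation}
\langle P\rangle=0,\qquad\Big\langle\frac1x\Big\rangle=2-\frac1\epsilon,\qquad\langle x\bar x\rangle=\frac{1-\epsilon}{6-4\epsilon},\qquad\langle z\bar x\rangle=\frac1{6-4\epsilon}.
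\end{equation}
There are three cuts. We abbreviate $g^2C=\sum_ig_i^2C_i$.

({\em a}) For $Y=\phi\bar\phi$, the quartic coupling and $s$-channel exchange have no spin-2 component. The $t$-channel exchange is ${\cal M}=g^2C(2-x)/x$, and hence
\begin{equation}
R_{\phi\bar\phi}=2g^2C\Big\langle\frac Px\Big\rangle=-\frac{2g^2C}{\epsilon(1-\epsilon)} .
\end{equation}

({\em b}) For $Y=VV$, the seagull and exchange graphs add up to ${\cal M}=-2g^2C\,[e_1\!\cdot e_2-2(e_1\!\cdot v)(e_2\!\cdot v)]$. Here $v$ is the unit vector along $n-zm$, so $v\cdot n=\sqrt{1-z^2}$. The sum over the $2-2\epsilon$ polarisations of each boson gives
\begin{equation}
R_{VV}=g^2C\Big\langle(2+2\epsilon)P(z)+4P\big(\sqrt{1-z^2}\big)\Big\rangle=\frac{2g^2C(1-2\epsilon)}{1-\epsilon}.
\end{equation}

({\em c}) For a Weyl pair, fermion exchange gives ${\cal M}=y_t^2\,J^*\!\cdot n/(2\sqrt s\,x)$, so that $V_{\psi\bar\psi}{\cal M}=y_t^2s\,(h_{mn}-zh_{mm})/(4x)$. The third-generation doublet and $t_R$, in three colours, give six such cuts:
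\begin{equation}
R_{\psi\bar\psi}=6y_t^2\Big\langle\frac{z(1-P)}{2x}\Big\rangle=\frac{3y_t^2}{1-\epsilon}.
\end{equation}

Up to ${\cal O}(\epsilon)$, Eq.~(\ref{cut}) therefore becomes
\begin{equation}
\Big(1-\frac{\zeta_2}2\epsilon^2\Big)e^{-\epsilon L}\Big[\sum_ia_iC_i\Big(-\frac2{\epsilon^2}-\frac4\epsilon-12\Big)+3a_t\Big(\frac1\epsilon+3\Big)\Big].
\end{equation}
Its finite part is the third row of Eq.~(\ref{coef}). Its poles reproduce the anomalous dimension of the Higgs doublet, Eq.~(25) of \cite{CFKM2}.

Supersymmetry tests the constants. The Wess--Zumino model requires the Yukawa term of a fermion to have the same form, $\gamma^Y(3-L)$. In a supersymmetric gauge theory the gaugino coupling gives $\gamma^Y=2a_iC_i$ for a scalar and $\gamma^Y=a_iC_i$ for its partner. Conversion to dimensional reduction adds $C_i$ to $k_i$ for fermions and $C_i/3$ for gauge bosons \cite{KST}. The scalar and the fermion then both have $a_iC_i(\zeta_2-L^2+2L-6)$, as they must. For ${\cal N}=4$ matter, $T_f=4C_i$ and $T_s=3C_i$, the gauge boson constant vanishes as expected.

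\medskip
We now evolve $H_X$ from $\mu=M$ to $\mu=M_Z$. Eq.~(\ref{hard}) gives $d\ln H_X/d\ln\mu^2=\sum_ia_i(2C_iL-\gamma_i)+\gamma^Y$. We use one-loop running, $1/a_i(M)=1/a_i(M_Z)+b_i\ell$, and fixed $y_t$. At $s=M^2$ the solution is $H_X(M_Z)=e^{E_X}$, with
\begin{align}
E_X&=\sum_{i=1,2}\Big\{-C_iJ_i+(\gamma_i+2\pi {\rm i}\,C_i)I_i+a_i(M)\Big[\frac{7\pi^2}6C_i-{\rm i}\pi\gamma_i+k_i\Big]\Big\}\nonumber\\
&\quad+\gamma^Y(3-\ell+{\rm i}\pi),\label{E}\\
I_i&=\frac1{b_i}\ln\frac{a_i(M_Z)}{a_i(M)},\qquad J_i=\frac2{b_i}\Big[\frac{I_i}{a_i(M)}-\ell\Big].
\end{align}
The anomalous dimension and the logarithm of the weak-scale factor are linear in $L$ to all orders \cite{CFKM1}. The EW terms omitted from the exponent thus start at $\alpha^2\ell^2$, which gives the logarithmic accuracy stated above.

From here on $\mu=M_Z$, $L=\ell-{\rm i}\pi$ and $L_V=\ln(M_V^2/M_Z^2)$. The weak-scale factor for a singlet pair is $e^{D}$, where \cite{CFKM2}
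\begin{equation}
D=2a_2\,C^\pm L_WL+2a\,d,\qquad C^\pm=T(T+1)-T_3^2 .
\end{equation}
The constants $d$ are given in Table I and section III\,B of \cite{CFKM2}. They are built from the $Z$ charge $g_X=(T_3-Qs_w^2)/(s_wc_w)$ and from
\begin{gather}
u_V=1-\tfrac{5\pi^2}{12}-L_V-\tfrac12L_V^2,\qquad v_V=\tfrac94-\tfrac{5\pi^2}{12}-\tfrac32L_V-\tfrac12L_V^2\qquad(V=W,Z),\nonumber\\
u_\gamma=2+\tfrac{\pi^2}{12}-L_W+\tfrac12L_W^2,\qquad
f(w,z)=\int_0^1dx\,\frac{2-x}x\ln\frac{\bar x+zx-wx\bar x}{\bar x}.
\end{gather}
With $\rho=M_Z^2/M_W^2$ they read
\begin{align}
d_{\rm fermion}&=C^\pm v_W/s_w^2+g_f^2v_Z,\nonumber\\
d_{B\to Z}&=r_{ZZ}+\frac{c_w}{s_w}r_{AZ},\nonumber\\
d_{W\to Z}&=r_{ZZ}-\frac{s_w}{c_w}r_{AZ}+\frac{2[u_W+f(\rho,1)]}{s_w^2},\nonumber\\
d_{W_T}&=r_W+\frac{c_w^2}{s_w^2}\big[u_Z+f(\rho^{-1},\rho^{-1})+u_W+f(1,\rho)\big]+u_W+f(1,0)+u_\gamma,\nonumber\\
d_{Z_L}&=r_\chi+\frac{u_W+f(\rho,1)}{2s_w^2}+\frac{u_Z+f(1,M_H^2/M_Z^2)}{4s_w^2c_w^2},\nonumber\\
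d_{W_L}&=r_\phi+\frac{2u_W+f(1,\rho)+f(1,M_H^2/M_W^2)}{4s_w^2}+g_{\phi^+}^2\big[u_Z+f(\rho^{-1},\rho^{-1})\big]+u_\gamma .
\label{d}
\end{align}
The quantities $2ar_{ZZ}$, $2ar_{AZ}$ and $2ar_W$ are the on-shell field renormalisation constants $\delta Z_{ZZ}$, $\delta Z_{AZ}$ and $\delta Z_W$ of \cite{Denner}, with the poles dropped and the photon mass set to $\mu$. We keep the absorptive part of $\delta Z_{AZ}$, since the other absorptive parts give only overall phases. The quantities $ar_\chi$ and $ar_\phi$ are the Goldstone residue and equivalence theorem terms, $\frac12\delta{\mathfrak R}+\ln{\cal E}_{Z,W}$, of Eq.~(34) of \cite{CFKM2}.

For photons the Ward identity relates the $B\to\gamma$ residue to charge renormalisation. The $W^3\to\gamma$ constant exceeds it by $2[u_W+f(0,1)+L_W]/s_w^2$, where the last term comes from $Z$--$\gamma$ mixing at zero momentum. Since $f(0,1)=\pi^2/3-1$,
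\begin{equation}
e^{2a\,d_{B\to\gamma}}=\frac{\alpha(0)}{\alpha(M_Z)},\qquad d_{W\to\gamma}=d_{B\to\gamma}-\frac{L_W^2+\zeta_2}{s_w^2}.
\label{dgam}
\end{equation}
In SM di-photon production the first factor is absorbed by writing the Born term with $\alpha(0)$. The graviton vertex contains no power of $\alpha$, so here the factor remains as a correction.

The vertices, divided by their Born values, are therefore
\begin{align}
{\cal F}_\gamma&=c_w^2\,e^{E_B+D_{B\to\gamma}}+s_w^2\,e^{E_W+D_{W\to\gamma}},&{\cal F}_{W_T}&=e^{E_W+D_{W_T}},\nonumber\\
{\cal F}_{Z_T}&=s_w^2\,e^{E_B+D_{B\to Z}}+c_w^2\,e^{E_W+D_{W\to Z}},&{\cal F}_{V_L}&=e^{E_\phi+D_{V_L}},\nonumber\\
{\cal F}_f&=e^{E_f+D_f-aQ_f^2(\zeta_2-L^2+3L-10)} .
\label{F}
\end{align}
In ${\cal F}_f$ we have divided out the hard coefficient of pure QED, which is restored with the real photons below.

Expanding ${\cal F}_\gamma$ to one loop gives
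\begin{equation}
{\cal F}_\gamma=\frac{\alpha(0)}{\alpha(M_Z)}\Big\{1+a\Big[-2(L-L_W)^2-\frac{11}3L+\frac{173}{18}\Big]\Big\}.
\end{equation}
Without fermion loops the last two terms become $7L-\frac{43}2$, and the prefactor becomes $1+a(\frac23-7L_W)$. The bosonic correction is then
\begin{equation}
a\Big[-2\ln^2\frac{-s}{M_W^2}+7\ln\frac{-s}{M_W^2}-\frac{125}6\Big].
\end{equation}
This agrees, including the constant, with the high energy limit of the massive $W$ loop computed by dispersion relations in \cite{BILS}.

\medskip
We turn to real photons. The NLO QCD corrections in the $q\bar q$ and $qg$ channels \cite{MRS} contain no three-gluon vertex. Hence $d\sigma_F^{\rm QED}$ follows from them by the replacements $C_F\alpha_s\to Q_q^2\alpha$ and $T_F\alpha_s\to3Q_q^2\alpha$, respectively. The photon density takes the place of the gluon density, and the parton densities must include QED evolution.

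In the decay, the mass window limits the radiated energy to $\Delta$. For leptons, we recombine photons within a small angle $R$ in the rest frame of $G$. For a vector current the result is the Sterman--Weinberg factor \cite{SW}, with constant term $\frac52-\frac{\pi^2}3$. Soft and collinear radiation is universal, so the only change is in the hard constant, from $-8$ to $-10$:
\begin{equation}
P_{\ell\ell}=1+\frac\alpha\pi\Big[-\Big(4\ln\frac{2\Delta}M+3\Big)\ln\frac R2+\frac32-\frac{\pi^2}3\Big].
\end{equation}
For $W^+W^-$ we need the soft photon factor of two massive charges \cite{Denner}, with the photon mass again set to $\mu$. With $\ell_W=\ln(M^2/M_W^2)$ it exponentiates to $S\,P_{WW}$, where
\begin{equation}
\ln S=\frac\alpha\pi\Big[(\ell_W-1)\ell+\ell_W-\frac{\ell_W^2}2-\frac{\pi^2}3\Big],\qquad
P_{WW}=\Big(\frac{2\Delta}M\Big)^{\frac{2\alpha}\pi(\ell_W-1)}.
\end{equation}

The weight of each helicity class is thus $|{\cal F}|^2$, multiplied by $S$ for $W$ pairs. At Born level the two fermion chiralities contribute equally, and the transverse and longitudinal boson pairs are in the ratio $12:1$ after angular integration. The helicity-averaged weights are
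\begin{align}
K_{\gamma\gamma}&=|{\cal F}_\gamma|^2,&K_{ZZ}&=\tfrac1{13}\big(12|{\cal F}_{Z_T}|^2+|{\cal F}_{Z_L}|^2\big),\nonumber\\
K_{\ell\ell},\,K_q&=\tfrac12\big(|{\cal F}_{f_L}|^2+|{\cal F}_{f_R}|^2\big),&K_{WW}&=\tfrac S{13}\big(12|{\cal F}_{W_T}|^2+|{\cal F}_{W_L}|^2\big).
\label{K}
\end{align}
For $ZZ$ and $W^+W^-$ with angular cuts, Eq.~(\ref{main}) is applied to the two classes separately.

\medskip
Next comes exchange between the initial and final states, which in continuum production gives large logarithms of the form $\alpha\,\ell\ln(t/u)$. Only soft exchange leaves the graviton resonant. It must be neutral, because $G$ and $F$ are neutral, and it occurs only for $q\bar q\to\ell^+\ell^-,W^+W^-$. Photon exchange is odd under $t\leftrightarrow u$, while the Born term summed over quark chiralities is even. It therefore drops out for symmetric cuts.

For $Z$ exchange, put $\kappa=\sqrt s-M+{\rm i}\Gamma/2$. A $Z$ of energy $\omega$ changes the resonant propagator from $1/\kappa$ to $1/(\kappa-\omega)$. The resonance pole and the eikonal poles all lie in the upper half of the $k^0$ plane. Closing the contour below gives the relative correction to the amplitude,
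\begin{equation}
\delta=-4\pi\alpha\,g_qg_F\int\frac{d^3k}{(2\pi)^32\omega}\Big(\frac{p_1}{p_1\!\cdot k}-\frac{p_2}{p_2\!\cdot k}\Big)\!\cdot\!\Big(\frac{p_3}{p_3\!\cdot k}-\frac{p_4}{p_4\!\cdot k}\Big)\frac\kappa{\kappa-\omega}.
\end{equation}
Here $g_q$ and $g_F$ are the $Z$ charges of the particles with momenta $p_1$ and $p_3$. Let $x=-t/s$ and $k=(\omega^2-M_Z^2)^{1/2}$. With a Feynman parameter $y$, the angular average of the $p_1\!\cdot p_3$ term is
\begin{equation}
\int_0^1\frac{2x\,dy}{M_Z^2+4xk^2y(1-y)}=\frac{\eta(x)}k,\qquad \eta(x)=\frac2k\,\frac{r\,{\rm arsinh}\,r}{\sqrt{1+r^2}},\qquad r=\frac{\sqrt x\,k}{M_Z}.
\end{equation}
Adding the four terms, we find
\begin{equation}
\delta=-\frac{2\alpha}\pi g_qg_F\int_{M_Z}^\infty d\omega\,\frac\kappa{\kappa-\omega}\,\big[\eta(x)-\eta(1-x)\big].
\end{equation}
For $|\kappa|\gg M_Z$ this tends to $-\frac{2\alpha}\pi g_qg_F\ln(t/u)\ln(-\kappa/M_Z)$, the angular logarithm of the continuum.

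On the peak we average with the Breit--Wigner weight $\Gamma/(2\pi|\kappa|^2)$. By residues, this turns ${\rm Re}\,[\kappa/(\kappa-\omega)]$ into $\Gamma^2/(\Gamma^2+\omega^2)$, which is at most $\Gamma^2/\omega^2$. Since ${\rm arsinh}\,r\le r$ and $x\le1$, we also have
\begin{equation}
0\le x\frac{\partial\eta}{\partial x}=\frac1k\Big[\frac{r\,{\rm arsinh}\,r}{(1+r^2)^{3/2}}+\frac{r^2}{1+r^2}\Big]\le\frac{2k}{\omega^2}.
\end{equation}
Hence $|\eta(x)-\eta(1-x)|\le2k\,|\ln(t/u)|/\omega^2$. Using $\int_{M_Z}^\infty k\,d\omega/\omega^4=1/(3M_Z^2)$, the relative change of the peak cross section obeys
\begin{equation}
\big|\,\overline{2\,{\rm Re}\,\delta}\,\big|\le\frac{8\alpha}{3\pi}\,|g_qg_F|\,\frac{\Gamma^2}{M_Z^2}\,\Big|\ln\frac tu\Big| .
\label{bound}
\end{equation}
The angular Sudakov logarithms are thus absent for a resonance narrower than $M_Z$. This is why the weights in Eq.~(\ref{main}) do not depend on angles.

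\medskip
Finally, the total width is the absorptive part of the spin-2 two-point function of $T^{\mu\nu}$. It is inclusive and has no Sudakov logarithms. To this order $\Gamma=120c\,M^3/(960\pi\Lambda^2)$, where $c$ is the central charge. For $n_V$ vectors, $n_\psi$ Weyl fermions and $n_S$ real scalars, the known two-loop value is \cite{JO}
\begin{equation}
120c=12n_V+3n_\psi+n_S-\frac{80}3\sum_in_ia_i\Big(C_i-\frac7{16}T_f-\frac12T_s\Big)-5\sum\frac{|y|^2}{16\pi^2}.
\end{equation}
Here $n_i$ and $C_i$ are the dimension and adjoint Casimir of group $i$. The last sum runs over the component Yukawa couplings of a complex scalar to two distinct Weyl fermions, of which the top sector has six. In the SM,
\begin{equation}
120c=283-80a_3+70a_2+\tfrac{370}3a_1-30a_t .
\end{equation}
The EW terms change $\Gamma\simeq1.4\,\overline{c_0}^{\,2}M$ by less than $0.1\%$, and are included by using this width in the propagator. The suppression of the partial widths therefore passes directly to the branching ratios. Since $G$ and $F$ are colourless, it multiplies the QCD corrections to production at every order. This completes the derivation of Eq.~(\ref{main}).

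\section{Numerical Results}

We take $M_Z=91.188$ GeV and $M_W=80.419$ GeV, as in \cite{DMRS}, with $M_H=125$ GeV, $m_t=173$ GeV and $\alpha(0)^{-1}=137.036$. The $\overline{\rm MS}$ couplings of the full SM are fixed by $\alpha(M_Z)^{-1}=128.1$ and $s_w^2=0.2314$. We set $y_t^2=0.77$, its value near $0.5$ TeV. Inside the constants $d$ we use $c_w=M_W/M_Z$, which is a choice of higher order.

The integrals in Eq.~(\ref{d}) are
\begin{align*}
f(\rho,1)&=1.085,&f(\rho^{-1},\rho^{-1})&=1.187,&f(1,\rho)&=1.862,\\
f(1,0)&=-2.290,&f(1,M_H^2/M_Z^2)&=2.698,&f(1,M_H^2/M_W^2)&=3.330 .
\end{align*}
With the self-energy terms of Table \ref{tr} they give
\begin{gather}
d_{B\to Z}=0.3+19.2\,{\rm i},\qquad d_{W\to Z}=-12.0-5.5\,{\rm i},\nonumber\\
d_{W_T}=-10.5,\qquad d_{Z_L}=25.3,\qquad d_{W_L}=21.3 .
\end{gather}
A shift of one unit in any of these changes a weight by at most $0.25\%$.

\begin{table}[tbh]
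\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Loops&$r_{ZZ}$&$r_{AZ}$&$r_W$&$r_\chi$&$r_\phi$\\ \hline
light fermions&$-4.74$&$5.44+10.26\,{\rm i}$&$-6.20$&$7.1$&$6.7$\\
with a top quark&$1.75$&$-0.80$&$1.73$&$20.0$&$12.0$\\
bosons&$6.39$&$-6.28$&$6.35$&$2.9$&$1.0$\\ \hline
\end{tabular}
\end{center}
\caption{Contributions to the self-energy terms of Eq.~(\ref{d}) at $\mu=M_Z$.}
\label{tr}
\end{table}

\begin{table}[tbh]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$M$ (TeV)&1.65&3&5\\ \hline
$I_1,\ J_1$&$0.0048,\ 0.0274$&$0.0058,\ 0.0400$&$0.0066,\ 0.0526$\\
$I_2,\ J_2$&$0.0152,\ 0.0886$&$0.0182,\ 0.1285$&$0.0208,\ 0.1684$\\
$E_B$&$-0.016+0.018\,{\rm i}$&$-0.023+0.018\,{\rm i}$&$-0.028+0.018\,{\rm i}$\\
$E_W$&$-0.097+0.165\,{\rm i}$&$-0.167+0.204\,{\rm i}$&$-0.239+0.236\,{\rm i}$\\
${\rm Re}\,E_\phi$&$-0.065$&$-0.105$&$-0.145$\\ \hline
$K_{\gamma\gamma}$&0.80&0.77&0.74\\
$K_{\ell\ell}$&0.97&0.95&0.93\\
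$K_{ZZ}$&0.82 (0.82, 0.93)&0.74 (0.73, 0.85)&0.66 (0.65, 0.79)\\
$K_{WW}$&0.83 (0.82, 0.95)&0.73 (0.72, 0.89)&0.65 (0.64, 0.84)\\
$K_u,\ K_d$&0.96&0.94&0.92\\ \hline
$2K_{\gamma\gamma}/K_{\ell\ell}$&1.67&1.63&1.60\\ \hline
\end{tabular}
\end{center}
\caption{Evolution factors and EW weights. The transverse and longitudinal weights are in brackets. $K_u$ and $K_d$ agree to the digits shown.}
\label{tK}
\end{table}

Table \ref{tK} gives the weights at the benchmark mass of \cite{DMRS} and at two larger masses. They are independent of $\overline{c_0}$, of the collider energy and of the parton densities. Higher excitations are covered by evaluating them at the corresponding mass. The omitted two-loop terms in the exponents are of order $a_2^2\ell^2$ and $a_2a_3\ell$. We estimate that they move the weights by about one per cent, but this is not a bound.

The di-photon rate loses $13\%$ from the factor $[\alpha(0)/\alpha(M_Z)]^2$ alone. The remaining loss comes mainly from the Sudakov factor of the $W^3$ component of the photon. Transverse $Z$ and $W$ bosons are mostly or wholly $SU(2)$ fields, so their weights fall faster with $M$.

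The correction bounded in Eq.~(\ref{bound}) is below $10^{-4}\,|\ln(t/u)|$ for $M=1.65$ TeV and $\overline{c_0}=0.05$. It stays below $10^{-2}\,|\ln(t/u)|$ for $M=5$ TeV and $\overline{c_0}=0.1$. For $M=5$ TeV, $\Delta=0.03M$ and $R=0.1$, the radiation factors are $P_{\ell\ell}=0.93$ and $P_{WW}=0.90$.

The loss in the decay is not recovered by accepting events with additional heavy bosons. A boson of energy $\omega$ emitted in the decay lowers the pair mass by about $\omega$. The window therefore removes all such events if $\Delta<M_W$, and all those with $\omega>\Delta$ otherwise. Emission from the incoming quarks leaves the peak in place and can offset part of $K_q-1$. In an inclusive search, the tree level processes $pp\to GW,GZ$ should thus be added inside the bracket of Eq.~(\ref{main}).

When the weights are applied to NLO+PS events, any $\gamma\to f\bar f$ or weak branchings in the shower must be switched off, since $K_F$ already accounts for them. If an analysis accepts very light $e^+e^-$ pairs as converted photons, their rate has to be added to the di-photon signal.

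Two consequences follow without any knowledge of the parton densities. First, the ratio of the di-photon signal to that of one lepton flavour is $2$ at Born level, and corrections to production do not change it. It becomes $2K_{\gamma\gamma}/(K_{\ell\ell}P_{\ell\ell})$, which is $1.60/P_{\ell\ell}$ at $5$ TeV. Without the EW corrections this shift would look like a violation of the universality of the graviton coupling.

Second, the sensitivity criterion of \cite{DMRS} requires a minimum number of signal events. For a $5$ TeV resonance in the di-photon channel, the luminosity needed to collect them in the peak rises by $1/K_{\gamma\gamma}=1.35$ from the decay alone.

\section{Conclusions}

We have extended the prediction of the RS resonance in the $\ell^+\ell^-$, $\gamma\gamma$, $ZZ$ and $W^+W^-$ channels from lowest order to NLO+NLL in the EW couplings. The result, Eq.~(\ref{main}) with the weights of Eq.~(\ref{K}), can be combined with a QCD calculation of any order, including NLO+PS. The weights are independent of angles because weak exchange between production and decay is suppressed by $\Gamma^2/M_Z^2$.

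At $5$ TeV the corrections to the decay remove about a quarter of the di-photon signal and a third of the $ZZ$ and $W^+W^-$ signals. They are much larger than the remaining QCD scale uncertainty, and should be included when limits on the cross section are converted into limits on $(M,\overline{c_0})$. We have treated only the resonant term. Its interference with the EW corrected continuum, and the resulting mass limits, require a numerical study that is not attempted here.

\end{document}
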